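\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dist}{\operatorname{dist}}

\title{Network Decompositions of Power Graphs using Small Messages: \\ A Short Proof via Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Portmann [DISC'19] gave a deterministic distributed algorithm that decomposes the power graph $G^k$ of an $N$-node network, with $2^{O(\sqrt{\log N})}$ colors and diameter, in $k\,2^{O(\sqrt{\log N})}\log^* S$ rounds, when identifiers and messages have $O(S)$ bits.
We give a short, self-contained proof of their theorem.
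Each node has an integer height and votes for the two nodes that maximize height minus distance.
Each height then takes a bounded step towards a multiple of the logarithm of the number of votes received.
A single potential function shows that this process produces separated clusters.
The proof also gives better bounds: $O(\log N)$ colors and strong diameter $O(\log N)$ in $G^k$, in $O(k\log^4 N\log^* S)$ rounds.
\end{abstract}

\section{Introduction}

We give a simpler proof of the main theorem of Ghaffari and Portmann~\cite{GP19}, on deterministic network decomposition of power graphs with small messages and long identifiers.
Section~\ref{sec:background} gives the definition and the known constructions, Section~\ref{sec:results} states the result, and Section~\ref{sec:overview} explains the method and its sources.
The whole proof is in Section~\ref{sec:proof}.

\paragraph{Model:}
The network is a graph $G=(V,E)$ on $N\ge 2$ nodes with distinct $S$-bit identifiers, so $\log N\le S$.
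In each synchronous round, a node may send $O(S)$ bits over each incident edge.
The nodes know $N$, $S$ and the parameter $k\geq 1$.
The case $S=\Theta(\log N)$ is the usual \textsf{CONGEST} model, but $S$ may be arbitrarily large in terms of $N$.
Long identifiers arise when $G$ is a small component left over by a randomized algorithm on a much larger network.

\subsection{Network Decompositions}
\label{sec:background}

A $(c,d)$ \emph{network decomposition} of a graph~\cite{AGLP89} colors its nodes with $c$ colors so that each monochromatic component, called a \emph{cluster}, induces a subgraph of diameter at most $d$.
In a decomposition of $G^k$, clusters of the same color are therefore more than $k$ hops apart in $G$.
This is the \emph{strong diameter} notion for $G^k$.
The \emph{weak diameter} notion allows the short paths to leave the cluster.

\paragraph{State of the Art---Deterministic Constructions:}
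The early algorithms merge clusters hierarchically~\cite{AGLP89,PS92,GK18,Gha19}.
That of~\cite{GP19} is the first to reach the bound $2^{O(\sqrt{\log N})}$ for $G^k$ with small messages and long identifiers.

Rozho\v{n} and Ghaffari~\cite{RG20} obtained polylogarithmic bounds by processing the identifiers bit by bit.
Rozho\v{n}, Haeupler and Grunau~\cite{RHG23} gave a simple strong diameter version for $k=1$.
In both algorithms the diameter grows with $S$.
Ghaffari, Grunau and Rozho\v{n}~\cite{GGR21} removed this dependence for $k=1$, and Maus and Uitto~\cite{MU21} did so for all $k$, in both cases with weak diameter.

For $S=O(\log N)$, Ghaffari et al.~\cite{GGHIR23} compute an $(O(\log N),O(\log N\log\log\log N))$ decomposition in $\widetilde O(\log^3N)$ rounds, and their method was adapted to $G^k$ in~\cite{MPU23}.
With unbounded messages, an $(O(\log N),O(\log N))$ decomposition takes $\widetilde O(\log^2N)$ rounds~\cite{GG24}.

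\paragraph{State of the Art---Randomized Constructions:}
Linial and Saks~\cite{LS93} obtained $O(\log N)$ colors and weak diameter $O(\log N)$ in $O(\log^2N)$ rounds.
Elkin and Neiman~\cite{EN16} obtained the same bounds with strong diameter, using the randomly shifted distances of Miller, Peng and Xu~\cite{MPX13}.

\subsection{Our Results}
\label{sec:results}

The statement we set out to prove is the following.

\begin{theorem}[Ghaffari and Portmann~\cite{GP19}]
\label{thm:gp}
For some $g(N)=2^{O(\sqrt{\log N})}$ and all $k$ and $S$, a $(g(N),g(N))$ network decomposition of $G^k$ can be computed deterministically in $k\,g(N)\log^*S$ rounds with $O(S)$-bit messages.
\end{theorem}

Our proof yields $O(\log N)$ colors, strong diameter $O(\log N)$ in $G^k$, and $O(k\log^4N\log^*S)$ rounds (Theorem~\ref{thm:main}).
It also yields the two supplements used in the applications in~\cite{GP19}: trees for communication within clusters, and the option to start from a given clustering (Remark~\ref{rem:initial}).
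We are not aware of an earlier deterministic algorithm with small messages and polylogarithmic round complexity that achieves $O(\log N)$ colors together with strong diameter $O(\log N)$, even for $k=1$.
Our hidden constants are very large, and we make no attempt to reduce them.

\subsection{Method Overview and Comparison with Prior Approaches}
\label{sec:overview}

\paragraph{Heights and Votes:}
Give every node $p$ a height, and let every node $v$ score $p$ by its height minus its distance from $v$.
The nodes at which $p$ is the clear favorite form a cluster, and different clusters are not adjacent.
So the task is to find heights under which many nodes have a clear favorite.

We find them by local adjustment.
Each node votes for its two best candidates, or twice for a clear favorite.
A candidate moves up if it has many votes for its height, and down otherwise.
If two nearly tied candidates take different steps, the best score of their voter follows the \emph{larger} step, while our potential charges the voter essentially only for the \emph{average} step.
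Every such voter therefore raises the potential by a constant.
The potential has range $O(\log N)$ per node, so near-ties cannot remain common for long.
The only symmetry breaking needed is to give different step lengths to half of the nearly tied pairs.

\paragraph{Comparison:}
Each phase of~\cite{GP19} builds a virtual graph on the clusters, marks the clusters of large out-degree, colors the square of the rest, extracts a maximal 2-independent set, performs two kinds of merges, and colors the leftovers.
Throughout, it must bound how many cluster trees share an edge.
The route through~\cite{RG20,GGR21,MU21} needs clusters that take nodes from one another, overlapping Steiner trees that record this history, and a balanced two-coloring of the clusters in each component.
The route through~\cite{GGHIR23} needs a derandomization by local rounding, followed by two further transformations.

In our algorithm a cluster never changes once it is formed, and an active node carries only its height from one iteration to the next.
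There is no congestion invariant to maintain, since a node forwards information about at most two candidates at a time.
The proof uses no earlier result as a black box.

\paragraph{Borrowed Ideas:}
Shifted distances come from~\cite{MPX13}.
Testing the gap between the two best candidates, and forwarding only these two, comes from~\cite{EN16}.
The closest deterministic work is~\cite{GGHIR23}, which also builds shifts gradually under the control of potential functions, but does so by simulating the coin flips of~\cite{MPX13}.
Our rule for accepting a cluster is a form of ball growing~\cite{Awe85}, and running a flood backwards also appears in~\cite{GP19}.
Lemma~\ref{lem:labels} is Kuhn's defective version~\cite{Kuh09} of Linial's color reduction~\cite{Lin92}, in the weighted form of~\cite{KS18}; see also~\cite{FGGKR23}.
To our knowledge, the rule for moving the heights and its analysis are new.

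\subsection{Mathematical Notation}

The graph $G^k$ joins two distinct nodes if their distance in $G$ is at most $k$, and $G^k[W]$ is its subgraph induced by $W\subseteq V$.
We write $\log$ for the binary logarithm and $\ln$ for the natural one, and we take $\log^*S\ge1$.

\section{Network Decomposition}
\label{sec:proof}

We prove the following more detailed statement.
It implies Theorem~\ref{thm:gp}, since $\log^4N=2^{O(\sqrt{\log N})}$.

\begin{theorem}
\label{thm:main}
For all $k$ and $S$, an $(O(\log N),O(\log N))$ network decomposition of $G^k$ can be computed deterministically in $O(k\log^4N\log^*S)$ rounds with $O(S)$-bit messages.
Each cluster comes with a tree in $G$ of depth $O(k\log N)$ that contains it, and trees of the same color are vertex-disjoint.
In particular, all clusters can perform a broadcast or convergecast in a total of $O(k\log^2N)$ rounds.
\end{theorem}

\paragraph{Overall Structure:}
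We construct one color at a time.
Let $U$ be the set of uncolored nodes.
The algorithm below puts at least a quarter of $U$ into clusters of the next color.
It uses three absolute constants and two parameters of order $\log N$:
\[
Q=2^{64},\quad L=5Q,\quad K=24L^2,\qquad R=\lceil K\ln(2N)\rceil+2L+2,\quad T=24(2R+K+1).
\]
It maintains a set $W$ of \emph{active} nodes, each with an integer \emph{height} $h(p)$.
We write $\dist$ for the distance in the current graph $G^k[W]$.
The \emph{score} of $p\in W$ at $v\in W$ is
\[
s_v(p)=h(p)-\dist(v,p).
\]

\begin{mdframed}
Start with $W=U$ and all heights $0$. Repeat $T$ times:
\begin{enumerate}
\item \textbf{Vote.}
Each $v\in W$ ranks the active nodes by $s_v$, breaking ties by identifier.
Let $a(v)$ be the best one.
If every other node scores at least $3$ less, then $v$ is \emph{safe} and $b(v)=a(v)$.
Otherwise $v$ is \emph{contested} and $b(v)$ is the second best.
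Node $v$ casts one vote for $a(v)$ and one for $b(v)$.

\item \textbf{Carve.}
A node \emph{wins} if it has more safe voters than contested voters.
The safe voters of each winner form a cluster.
If $a(v)$ wins, then $v$ leaves $W$.
If only $b(v)$ wins, then $v$ changes its second vote to $b(v):=a(v)$.

\item \textbf{Label.}
Let $Y=\{v\in W: a(v)\ne b(v)\}$.
Compute labels $\chi\colon W\to\{0,\dots,Q\}$ such that $\chi(a(v))\ne\chi(b(v))$ for at least half of the nodes $v\in Y$ (Lemma~\ref{lem:labels}).

\item \textbf{Move.}
Let $n(p)$ be the number of votes that $p$ now has from nodes of $W$.
If $n(p)\ge1$, add to $h(p)$ the step
\[
\delta(p)=\begin{cases}+5\chi(p)&\text{if }h(p)\le K\ln n(p),\\ -5\chi(p)&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{mdframed}

Steps have length at most $L$ and are directed towards a value in $[0,K\ln(2N)]$.
Hence all heights stay in $[-L,K\ln(2N)+L]$.
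Since $s_v(a(v))\ge s_v(v)=h(v)$, it follows that
\begin{equation}
\label{eq:range}
s_v(p)\ge s_v(a(v))-2\quad\Longrightarrow\quad\dist(v,p)\le R.
\end{equation}

\paragraph{The Clusters:}
We first check that carving produces valid clusters and does not disturb the remaining votes.

\begin{lemma}
\label{lem:carve}
The following hold in every Carve step.
\begin{enumerate}[(A)]
\item The cluster of a winner $p$ contains $p$ and induces a subgraph of $G^k$ of radius at most $R$ around $p$.
\item It is not adjacent in $G^k$ to another cluster of this step or to a node that stays active.
\item If $v$ stays active, then so do $a(v)$ and the updated $b(v)$, and their distances from $v$ are unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ lie on a shortest path from $v$ to $p$.
By the triangle inequality, every $q$ satisfies
\begin{equation}
\label{eq:path}
s_u(p)-s_u(q)\ \ge\ s_v(p)-s_v(q).
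\end{equation}
So if $v$ is a safe voter of $p$, then so is $u$.
With \eqref{eq:range}, this proves (A).

Scores at adjacent nodes differ by at most $1$, so a lead of $3$ at one node is a lead of at least $1$ at its neighbors.
Thus every active neighbor $u$ of the cluster of $p$ has $a(u)=p$.
It leaves $W$ and joins no other cluster, which proves (B).

For (C), let $p\in\{a(v),b(v)\}$ and let $u$ be as above.
By \eqref{eq:path}, a node that is ranked above $p$ at $u$ is also ranked above $p$ at $v$, and the only possible such node is $a(v)$.
Hence $a(u)\in\{p,a(v)\}$.
Neither of these nodes wins, so the whole path stays active.
\end{proof}

\paragraph{The Potential:}
The next lemma is the core of the proof.

\begin{lemma}
\label{lem:progress}
The clusters formed in the $T$ iterations contain at least $|U|/4$ nodes.
\end{lemma}

\begin{proof}
Let $f(v)=\max_{p\in W}s_v(p)$ be the best score at $v$, and let
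\[
\Phi=\sum_{v\in U}\Big(2f(v)-Ke^{h(v)/K}\Big).
\]
A node that leaves $W$ keeps the values of $f$ and $h$ that it had at the start of that iteration.
Consider an iteration that starts with $w$ active nodes and puts $c$ of them into clusters.

\emph{The scores.}
Suppose that $v$ stays active, with votes $a$ and $b$ after Step 2.
By Lemma~\ref{lem:carve}(C), the change in $f(v)$ is at least $\max\{\delta(a),\delta(b)-2\}$.
So the change in $2f(v)$ is at least $\delta(a)+\delta(b)$ if the two steps are equal.
If they differ, as they do when $\chi(a)\ne\chi(b)$, then they differ by at least $5$, and the change is at least
\[
2\max\{\delta(a),\delta(b)\}-4\ \ge\ \delta(a)+\delta(b)+1.
\]
In total, $\sum_v2f(v)$ changes by at least $\sum_pn(p)\delta(p)+|Y|/2$.

\emph{The heights.}
A node $p$ moves up only if $e^{h(p)/K}\le n(p)$, and down only if $e^{h(p)/K}>n(p)$.
In both cases the change in $Ke^{h(p)/K}$ is
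\[
Ke^{h(p)/K}\big(e^{\delta(p)/K}-1\big)\ \le\ Kn(p)\big(e^{\delta(p)/K}-1\big)\ \le\ n(p)\big(\delta(p)+L^2/K\big),
\]
because $e^x-1\le x+x^2$ for $|x|\le1$.
The terms $n(p)\delta(p)$ cancel in $\Phi$.
Since $\sum_pn(p)\le2w$ and $L^2/K=1/24$, the change in $\Phi$ is at least $|Y|/2-w/12$.

\emph{The size of $Y$.}
Let $z$ be the number of contested nodes.
The winners have $c$ safe voters in total.
Every other node has at most as many safe voters as contested voters, so there are at most $c+2z$ safe nodes, and $w\le c+3z$.
A contested node lies in $Y$ unless it voted for a winner, and the winners have at most $c$ contested voters in total.
Thus $z\le|Y|+c$, and $w\le3|Y|+4c$.
Consequently the change in $\Phi$ is at least $w/12-c$.

\emph{Summing up.}
The potential starts at $-K|U|$ and never exceeds $2R|U|$, and the values of $c$ sum to at most $|U|$.
So the $T$ values of $w$ sum to at most $12(2R+K+1)|U|=T|U|/2$.
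One of them is at most $|U|/2$, which means that at least $|U|/2$ nodes leave $W$.
An iteration that clusters $c$ nodes removes at most $c$ others, all of them contested voters of winners.
Hence at least $|U|/4$ nodes are clustered.
\end{proof}

\paragraph{Communicating with Small Messages:}
One flood per iteration provides all the routes we need.

\begin{lemma}
\label{lem:flood}
The Vote step takes $O(kR)$ rounds.
Afterwards, each of the following takes $O(kR)$ rounds, for all $p$ simultaneously: sending an $O(S)$-bit message from $p$ to its voters, and summing at $p$ values supplied by its voters, provided that the partial sums fit into $O(S)$ bits.
\end{lemma}

\begin{proof}
Every node of $G$ keeps a table of entries $(p,s)$, where $s$ is a score.
It retains only the best entry for each $p$, and among these only the best two.
This pruning is harmless, as the best two entries of a union of tables are among the best two of its parts.
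Initially each $v\in W$ holds $(v,h(v))$.
We repeat the following $R$ times.
\begin{itemize}
\item Active nodes lower the scores in their tables by $1$, and all other nodes empty their tables.
\item For $k$ rounds, every node merges the tables of its neighbors in $G$ into its own.
\item Each $v\in W$ inserts $(v,h(v))$.
\end{itemize}
By induction, after $i$ repetitions each $v\in W$ holds its two best candidates among the nodes $p$ with $\dist(v,p)\le i$, together with their scores $s_v(p)$.
By \eqref{eq:range}, for $i=R$ this determines $a(v)$ and $b(v)$.
Scores have absolute value $O(R)$, so a table fits into a message.

Every entry naming $p$ was either inserted by $p$ or derived from one earlier entry at the same node or a neighbor, and the nodes record which.
These entries therefore form trees that are rooted at $p$ and reach all voters of $p$.
Replaying the flood delivers a message from $p$ along these trees, and replaying it backwards sums values towards $p$.
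Tables have at most two entries, so an edge carries at most two messages per direction and round.
\end{proof}

\paragraph{Computing the Labels:}
This is the only step whose running time depends on $S$.

\begin{lemma}
\label{lem:labels}
The Label step can be performed with $O(\log N\log^*S)$ of the operations in Lemma~\ref{lem:flood}.
\end{lemma}

\begin{proof}
Start with the identifiers as labels, and call $v\in Y$ \emph{good} if $a(v)$ and $b(v)$ have different labels.
Initially all of $Y$ is good.
While the labels have length $\ell\ge64$, we shorten them as follows.

Let $q$ be the least power of two with $q\ge8\min\{\ell^2,S\}$.
Read the bits of the label of $p$ as the coefficients of a polynomial $P_p$ over $\mathbb F_q$, of degree less than $\ell$.
Each $p$ sends its label to its voters.
For every $x\in\mathbb F_q$, it then counts the good nodes $v$ with $a(v)=p$ and $P_{b(v)}(x)=P_p(x)$.
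It picks an $x$ with the smallest count and takes $(x,P_p(x))$ as its new label.
The $q=O(S)$ counters have $O(\log N)$ bits each, so they can be packed into $O(\log N)$ sums.

A good node $v$ can stop being good only if it is counted at the point chosen by $a(v)$.
It is counted at fewer than $\ell$ of the $q$ points.
By averaging at each $p$, the fraction of $Y$ that stops being good is at most
\[
\frac{\ell}{q}\ \le\ \frac18\Big(\frac1\ell+\frac\ell S\Big).
\]
The new length is $2\log q\le4\log\ell+8\le\ell/2$.
So there are $O(\log^*S)$ repetitions, and their lengths $\ell$ lie in $[64,S]$ and decrease at least by half each time.
The total fraction lost is at most $\frac18\big(\frac2{64}+2\big)<\frac12$.
The final labels have fewer than $64$ bits, and we read them as integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the algorithm repeatedly on the uncolored nodes, with a new color each time.
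By Lemma~\ref{lem:progress}, $O(\log N)$ colors suffice.
By Lemma~\ref{lem:carve}, clusters of one color are non-adjacent in $G^k$ and have strong diameter at most $2R$ there.
Steps 2 and 4 use $O(1)$ of the operations in Lemma~\ref{lem:flood}, so an iteration takes $O(k\log^2N\log^*S)$ rounds.
There are $O(\log^2N)$ iterations in total.

For the trees, let $C^+$ be the set of nodes within $\lfloor k/2\rfloor$ hops in $G$ of a cluster $C$.
For clusters of one color these sets are disjoint, so their nodes can learn the identifier of the winner by flooding.
A path of length at most $k$ between two nodes of $C$ lies in $C^+$.
Hence a breadth-first search from the winner inside $G[C^+]$ builds a tree of depth at most $k(R+1)$ that contains $C$.
Handling the colors one after another, we build all trees, and can later use all of them, in $O(k\log^2N)$ rounds.
\end{proof}

\begin{remark}
\label{rem:initial}
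Suppose that a network of any size is partitioned into $N$ initial clusters, each with a distinct $S$-bit identifier and a spanning tree in $G$ of depth at most $r$, where $r\ge1$.
Run the algorithm with these clusters as nodes, adjacent when they are within distance $k$ in $G$.
Only the flood in Lemma~\ref{lem:flood} changes: in each repetition, an active cluster passes its table down its tree before the $k$ merging rounds, and merges the tables up its tree afterwards.
This gives an $(O(\log N),O(r\log N))$ decomposition of $G^k$ that splits no initial cluster, in $O((k+r)\log^4N\log^*S)$ rounds.
\end{remark}

\end{document}
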